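\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title{Two resolvents suffice:\\
a short proof of metastability for Halpern's iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"ornlein transformed a rate of metastability for the resolvents of a
nonexpansive map in a uniformly smooth Banach space into one for Halpern's
iteration, under Xu's conditions on the step sizes. The known proof first
establishes asymptotic regularity, then an approximate variational
inequality, and then solves a second recurrence. We replace these three stages
by one recurrence, for a weighted mean of the squared distances to two
resolvents. This gives strong convergence and K\"ornlein's exact bound. It also
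gives a simpler bound, and it works under Wittmann's condition with the same
constants.
\end{abstract}

\section{The theorem}

Let $X$ be a real uniformly smooth Banach space. Its duality map $J:X\to X^*$
satisfies $\langle a,Ja\rangle=\|a\|^2=\|Ja\|^2$. Let $\omega$ be a modulus of
uniform continuity for $J$, so that for all $M,\delta>0$,
\begin{equation}\label{omega}
 \|a\|,\|b\|\le M,\quad \|a-b\|<\omega(M,\delta)
 \quad\Longrightarrow\quad \|Ja-Jb\|<\delta .
\end{equation}
Since $J$ is continuous and balls are convex, \eqref{omega} also holds with both
strict inequalities replaced by $\le$.

Let $C\subseteq X$ be closed and convex, and let $S:C\to C$ be nonexpansive with
a fixed point $p$. Fix $u,x_0\in C$ and $M>0$ with
$2\max\{\|u-p\|,\|x_0-p\|\}\le M$. For $r\in(0,1]$, the \emph{resolvent} $z_r$ is
the fixed point in $C$ of the contraction $x\mapsto ru+(1-r)Sx$. Given
$(\alpha_n)\subset(0,1)$, \emph{Halpern's iteration} is
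\[
 x_{n+1}=\alpha_nu+(1-\alpha_n)Sx_n .
\]

A \emph{rate of metastability} for a sequence $(y_k)$ is a functional $K$ with
the following property: for every $\eps>0$ and $g:\N\to\N$ there is
$n\le K(\eps,g)$ such that $\|y_k-y_l\|\le\eps$ for all indices
$k,l\in[n,n+g(n)]$. We are given $R_1,R_2,R_3:(0,\infty)\to\N$, a function $E$
and a functional $K$ such that, for all $\tau>0$:
\begin{itemize}
\item[(H1)] $\alpha_n\le\tau$ for $n\ge R_1(\tau)$;
\item[(H2)] $\prod_{i=1}^{R_2(\tau)}(1-\alpha_i)\le\tau$, and
 $0<E(n)\le\prod_{i=0}^{n}(1-\alpha_i)$ for all $n$;
\item[(H3)] $|\alpha_n-\alpha_{n-1}|\le\tau\alpha_n$ for
 $n\ge\max\{1,R_3(\tau)\}$;
\item[(H4)] $(z_{1/k})_{k\ge1}$ is Cauchy with rate of metastability $K$.
\end{itemize}
These are the hypotheses of K\"ornlein's main theorem \cite[Theorem~3.4]{Kor}.
(Section~\ref{remarks} comments on a misprint there.)

Call $N\in\N$ a \emph{$t$-threshold} if
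\begin{equation}\label{threshold}
 \alpha_{n-1}\le t\quad\text{and}\quad|\alpha_n-\alpha_{n-1}|\le t\alpha_n
 \qquad\text{for all }n>N .
\end{equation}
Every $N\ge\max\{R_1(\tau),R_3(\tau')\}$ with $\tau,\tau'\le t$ is a
$t$-threshold.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)}.

\textup{(a)} The sequence $(x_n)$ converges strongly to $\lim_kz_{1/k}$, which is
a fixed point of $S$.

\textup{(b)} Let $0<\eps<M$ and $g:\N\to\N$. Let $m_0\ge4$ be an integer, and for
each $k\ge m_0$ let $\varphi(k)$ be any $(1/k)$-threshold. Put
\begin{gather*}
 \delta=\frac{\eps^2}{144M},\qquad
 \eps_0=\min\{\delta,\omega(M,\delta)\},\qquad
 \nu(k)=R_2\Bigl(\frac{E(\varphi(k))\,\eps^2}{12M^2}\Bigr),\\
 f(k)=\max\Bigl\{0,\ \Bigl\lceil\frac{24M^2}{\eps^2}
   \bigl(\nu(k)+g(\nu(k))-\varphi(k)-1\bigr)\Bigr\rceil-k\Bigr\},
\end{gather*}
and $f^*(j)=f(j+m_0)+m_0$ for $j\in\N$. Then there is an integer
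$k\in[m_0,\,m_0+K(\eps_0,f^*)]$ such that
\[
 \|x_n-z_{1/k}\|\le\eps/2\qquad
 \text{for all }n\in[\nu(k),\,\nu(k)+g(\nu(k))].
\]
In particular, any two iterates in this interval are at most $\eps$ apart.
\end{theorem}

The case $\eps\ge M$ is trivial, because all iterates lie in a set of diameter at
most $M$ (see Section~\ref{estimate}). The simplest choice of parameters is
\begin{equation}\label{new}
 m_0=4,\qquad\varphi(k)=\max\{R_1(1/k),R_3(1/k)\}.
\end{equation}
K\"ornlein's bound comes from another choice. With his auxiliary functions
$\psi,\Phi,D$ written out, and with $\tau_k=\eps^2/(432M^2k)$, it is
\begin{equation}\label{old}
 m_0=\Bigl\lceil\frac{72M^2}{\eps^2}\Bigr\rceil,\qquad
 \varphi(k)=\max\bigl\{R_1(3\tau_k),\ R_3(\tau_k),\
 R_2\bigl(\tau_kE(R_3(\tau_k))\bigr)\bigr\}.
\end{equation}

\begin{corollary}[{K\"ornlein \cite[Theorem~3.4]{Kor}}]\label{kor}
Assume \textup{(H1)--(H4)}. Define $\eps_0$ and $f^*$ by the formulas above, using
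\eqref{old}. Let $\tilde\Gamma$ and $\Gamma$ be the minimum and maximum of
$\varphi(k)$ over $m_0\le k\le m_0+K(\eps_0,f^*)$. Then $(x_n)$ converges strongly
to a fixed point of $S$, with rate of metastability
\[
 \Sigma(\eps,g)=\max\Bigl\{R_2\Bigl(\frac{E(j)\,\eps^2}{12M^2}\Bigr):
 \tilde\Gamma\le j\le\Gamma\Bigr\}.
\]
\end{corollary}

\begin{proof}
We may assume $\eps<M$. Then $m_0\ge4$ and $3\tau_k\le1/k$, so $\varphi(k)$ is a
$(1/k)$-threshold. For the $k$ given by Theorem~\ref{main} we have
$\tilde\Gamma\le\varphi(k)\le\Gamma$, and hence $\nu(k)\le\Sigma(\eps,g)$.
\end{proof}

In \cite{Kor} the term $\nu(k)+g(\nu(k))$ in $f$ is replaced by its maximum with
$\varphi(k)+1$. This defines the same function $f$, so $\Sigma$ is exactly the
bound stated there.

\section{Previous work and what is new}

The iteration is due to Halpern \cite{Hal}. Suppose that $\alpha_n\to0$ and
$\sum\alpha_n=\infty$. Wittmann \cite{Wit} proved strong convergence in Hilbert
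space when $\sum|\alpha_n-\alpha_{n-1}|<\infty$. Shioji and Takahashi \cite{ST}
extended this to a class containing all uniformly smooth spaces. Xu \cite{Xu}
proved convergence in uniformly smooth spaces when
$|\alpha_n-\alpha_{n-1}|=o(\alpha_n)$. Rates of metastability relative to $K$ were
found by Kohlenbach and Leu\c stean \cite{KL} under Wittmann's condition, and by
K\"ornlein \cite{Kor} under Xu's.

A functional $K$ always exists, by Reich's theorem \cite{Rei}. Explicit ones are
due to Kohlenbach \cite{Koh} for Hilbert spaces, and to Kohlenbach and Sipo\c s
\cite{KS} for spaces that are both uniformly smooth and uniformly convex. As in
\cite{Kor}, $K$ is part of our data, and we do not use these results.

The simplest route to Corollary~\ref{kor} that I know of in the literature is
Xu's argument, as quantified in \cite{Kor}. It has three stages.
\begin{enumerate}
\item Derive and solve a recurrence for $\|x_{n+1}-x_n\|$. This gives a rate of
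 asymptotic regularity, that is, a rate for $\|x_n-Sx_n\|\to0$.
\item Use that rate to bound $\langle u-z_t,J(x_n-z_t)\rangle$ from above. Then
 transfer this approximate variational inequality from $z_t$ to a nearby $z_s$.
\item Insert the result in a second recurrence, for $\|x_n-z_s\|^2$, and solve it.
\end{enumerate}
This is still the current method. The recent Hilbert space analysis of a
generalized iteration by Dumitru and Leu\c stean \cite{DL} takes a rate from
stage~1 as input and carries out stages 2 and~3. There are arguments that compare
iterates with resolvents directly, but they need other hypotheses. The classical
ones \cite{Hal,Rei} exclude $\alpha_n=1/(n+2)$. Ziliotto's Tauberian theorems
\cite{Zil} need no smoothness, but they restrict the form of the weights or assume
extra regularity of the resolvent path, such as bounded variation.

\paragraph{What is new.}
We track the single quantity
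\[
 V_{n+1}=\Bigl(1-\frac{\alpha_n}{t}\Bigr)\|x_{n+1}-z_s\|^2
        +\frac{\alpha_n}{t}\,\|x_{n+1}-z_t\|^2 .
\]
A Halpern step differs from the contraction fixing $z_r$ by
$(\alpha_n-r)(u-Sx_n)$. This error points in opposite directions for
$r=s\approx0$ and for $r=t$. The weights make the two errors cancel, up to a term
controlled by $\omega$. Meanwhile the contraction rate $t$, weighted by
$\alpha_n/t$, supplies the required rate $\alpha_n$.

Stages 1 and 2 are therefore not needed. We never estimate $\|x_{n+1}-x_n\|$ or
$\|x_n-Sx_n\|$, and we prove no variational inequality. To my knowledge this
argument and the resulting Lemma~\ref{key} are new. It also allows \eqref{new} in
place of \eqref{old}, which removes one of the two nested uses of $R_2$ and $E$
from the bound. Taking $s$ small in terms of $g$, by means of $f^*$, is the device
of \cite{KL,Kor}. We keep the constants of \cite{Kor} in order to recover its
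bound exactly.

\section{The two-resolvent estimate}\label{estimate}

The set $\{x\in C:\|x-p\|\le M/2\}$ is closed, convex and $S$-invariant, and it
contains $u$ and $x_0$. It therefore contains every $x_n$ and $Sx_n$ and, by the
contraction principle, every $z_r$. Its diameter is at most $M$.

We use the familiar inequality \cite{Pet}
\begin{equation}\label{sub}
 \|a+b\|^2\le\|a\|^2+2\langle b,J(a+b)\rangle ,
\end{equation}
which holds because $\|a+b\|^2=\langle a+b,J(a+b)\rangle$ and
$2\langle a,J(a+b)\rangle\le\|a\|^2+\|a+b\|^2$.

\begin{lemma}\label{key}
Let $s,t\in(0,1]$ and $\delta>0$ satisfy
$\|z_s-z_t\|\le\min\{\delta,\omega(M,\delta)\}$, and let $N$ be a $t$-threshold.
Then for all $n>N$,
\begin{equation}\label{comparison}
 \|x_n-z_t\|^2\le M^2\prod_{i=N+1}^{n-1}(1-\alpha_i)+8M\delta+2M^2s\,(n-N-1).
\end{equation}
\end{lemma}

\begin{proof}
Put $a_n=\|x_n-z_s\|^2$, $b_n=\|x_n-z_t\|^2$ and $\lambda_n=\alpha_n/t$. For $n>N$
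let
\[
 V_n=(1-\lambda_{n-1})a_n+\lambda_{n-1}b_n .
\]
Fix $n>N$. By \eqref{threshold} we have $\lambda_{n-1},\lambda_n\in[0,1]$.
Moreover,
\begin{equation}\label{close}
 |\lambda_n-\lambda_{n-1}|\le\alpha_n,\qquad
 |V_n-b_n|\le|a_n-b_n|\le2M\|z_s-z_t\|\le2M\delta .
\end{equation}
For $r\in\{s,t\}$ put $c_r=\langle u-Sx_n,J(x_{n+1}-z_r)\rangle$. Then
$|c_s|\le M^2$, and $|c_s-c_t|\le M\delta$ by \eqref{omega}. Apply \eqref{sub} and
the nonexpansiveness of $S$ to the identity
\[
 x_{n+1}-z_r=(1-r)(Sx_n-Sz_r)+(\alpha_n-r)(u-Sx_n).
\]
For $r=s$ and $r=t$ this gives, respectively,
\[
 a_{n+1}\le a_n+2\alpha_nc_s+2M^2s,\qquad
 b_{n+1}\le(1-t)b_n-2(t-\alpha_n)c_t .
\]
Add these with weights $1-\lambda_n$ and $\lambda_n$. Since $\lambda_nt=\alpha_n$
and $\lambda_n(t-\alpha_n)=(1-\lambda_n)\alpha_n$,
\begin{align}
 V_{n+1}&\le(1-\lambda_n)a_n+\lambda_nb_n-\alpha_nb_n
          +2(1-\lambda_n)\alpha_n(c_s-c_t)+2M^2s\notag\\
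 &=(1-\alpha_n)V_n+2M^2s\notag\\
 &\qquad+(\lambda_n-\lambda_{n-1})(b_n-a_n)+\alpha_n(V_n-b_n)
          +2(1-\lambda_n)\alpha_n(c_s-c_t).\label{errors}
\end{align}
Each of the three terms in the last line is at most $2M\delta\alpha_n$. Hence
\[
 V_{n+1}-6M\delta\le(1-\alpha_n)(V_n-6M\delta)+2M^2s .
\]
Since $V_{N+1}\le M^2$, induction gives
\[
 V_n-6M\delta\le M^2\prod_{i=N+1}^{n-1}(1-\alpha_i)+2M^2s\,(n-N-1)\qquad(n>N).
\]
Finally, $b_n\le V_n+2M\delta$ by \eqref{close}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{(a)}
By (H4), $z_{1/k}$ converges to some $q\in C$. Passing to the limit in the
equation defining $z_{1/k}$ gives $q=Sq$. Given $\delta>0$, choose $k$ such that
$\|z_{1/l}-z_{1/k}\|\le\min\{\delta,\omega(M,\delta)\}$ for all $l\ge k$. Apply
Lemma~\ref{key} with $t=1/k$, $s=1/l$ and a fixed $t$-threshold $N$. Let
$l\to\infty$ and then $n\to\infty$. The product in \eqref{comparison} tends to $0$
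by (H2), so $\limsup_n\|x_n-z_{1/k}\|^2\le8M\delta$. Thus
$\limsup_n\|x_n-q\|\le\sqrt{8M\delta}+\delta$ for every $\delta>0$.

\paragraph{(b)}
Let $j\le K(\eps_0,f^*)$ be the index given by (H4) for $\eps_0$ and $f^*$. Put
$k=j+m_0$ and $l=k+f(k)=j+f^*(j)$. Both lie in $[j,j+f^*(j)]$, so
$\|z_{1/l}-z_{1/k}\|\le\eps_0$. Therefore Lemma~\ref{key} applies with $t=1/k$,
$s=1/l$ and $N=\varphi(k)$.

Write $\nu=\nu(k)$ and $P_n=\prod_{i=1}^n(1-\alpha_i)$. By (H2),
\[
 P_\nu\le\frac{\eps^2}{12M^2}E(N)\le\frac{\eps^2}{12M^2}P_N<P_N .
\]
Hence $\nu>N$, and so $\alpha_\nu\le1/k\le1/4$. Let $n\in[\nu,\nu+g(\nu)]$. The
first term of \eqref{comparison} satisfies
\[
 M^2\prod_{i=N+1}^{n-1}(1-\alpha_i)\le\frac{M^2P_\nu}{(1-\alpha_\nu)P_N}
 \le\frac{\eps^2}{9}.
\]
The second term is $8M\delta=\eps^2/18$. The definition of $f$ gives
$l\ge24M^2(n-N-1)/\eps^2$, so the third term is at most $\eps^2/12$. Altogether,
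\[
 \|x_n-z_{1/k}\|^2\le\frac{\eps^2}{9}+\frac{\eps^2}{18}+\frac{\eps^2}{12}
 =\frac{\eps^2}{4}.
\]
This proves Theorem~\ref{main}, and with it Corollary~\ref{kor}.\qed

\section{Remarks}\label{remarks}

\paragraph{Wittmann's condition.}
Replace (H3) by $\sum|\alpha_n-\alpha_{n-1}|<\infty$, and replace the second
requirement in \eqref{threshold} by $\sum_{n>N}|\alpha_n-\alpha_{n-1}|\le t$.
Lemma~\ref{key} and Theorem~\ref{main} then hold word for word. Indeed, the terms
$(\lambda_n-\lambda_{n-1})(b_n-a_n)$ in \eqref{errors} now have absolute values
summing to at most $2M\delta$. The other two error terms contribute at most
$4M\delta$ in the induction. The total is again $6M\delta$, and nothing else
changes. So the same argument gives a rate of metastability relative to $K$ under
the step-size condition of \cite{ST,KL}.

\paragraph{The simpler bound.}
For $\alpha_n=1/(n+2)$ we may take $R_1(\tau)=R_3(\tau)=\lceil1/\tau\rceil$,
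$R_2(\tau)=\lceil2/\tau\rceil$ and $E(n)=1/(n+2)$. Then \eqref{new} gives
\[
 \varphi(k)=k,\qquad\nu(k)=\bigl\lceil24M^2(k+2)/\eps^2\bigr\rceil ,
\]
whereas \eqref{old} gives $\nu(k)$ of order $M^6k^2/\eps^6$. In both cases $K$ is
called once, at the same accuracy $\eps_0$.

\paragraph{A misprint in the original statement.}
The arXiv statement of \cite[Theorem~3.4]{Kor} says that ``$R_1$ to $R_3$ satisfy
conditions (i) and (ii)'' of Proposition~3.1 there. Condition (iii), our (H3), is
also intended: it is the condition that defines $R_3$, and the proof there uses
it. It cannot be dropped (cf.\ \cite{Suz}). For example, take $C=X=\mathbb R$,
$Sx=-x$ and $u=x_0=1$. Let $\alpha_n=1/(n+2)$ for odd $n$ and $\alpha_n=2^{-n-3}$
for even $n$. Then $\alpha_n\to0$ and $\sum\alpha_n=\infty$. The numbers
$e_n=1-(-1)^nx_n$ satisfy $e_0=0$ and
$e_{n+1}=(1-\alpha_n)e_n+(1+(-1)^n)\alpha_n$. Hence
$0\le e_n\le2\sum_{i\text{ even}}\alpha_i=1/3$, and $(x_n)$ diverges.

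\begin{thebibliography}{99}

\bibitem{DL} N.~Dumitru and L.~Leu\c stean, Rates of metastability for a
generalization of the Halpern iteration, arXiv:2611.27798 (2026).

\bibitem{Hal} B.~Halpern, Fixed points of nonexpanding maps,
\emph{Bull. Amer. Math. Soc.} 73 (1967), 957--961.

\bibitem{Koh} U.~Kohlenbach, On quantitative versions of theorems due to
F.~E.~Browder and R.~Wittmann, \emph{Adv. Math.} 226 (2011), 2764--2795.

\bibitem{KL} U.~Kohlenbach and L.~Leu\c stean, On the computational content of
convergence proofs via Banach limits, \emph{Phil. Trans. R. Soc. A} 370 (2012),
3449--3463.

\bibitem{KS} U.~Kohlenbach and A.~Sipo\c s, The finitary content of sunny
nonexpansive retractions, \emph{Commun. Contemp. Math.} 23 (2021), 1950093;
arXiv:1812.04940.

\bibitem{Kor} D.~K\"ornlein, Quantitative results for Halpern iterations of
nonexpansive mappings, \emph{J. Math. Anal. Appl.} 428 (2015), 1161--1172.
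Statements and numbering refer to arXiv:1310.6874.

\bibitem{Pet} W.~V.~Petryshyn, A characterization of strict convexity of Banach
spaces and other uses of duality mappings, \emph{J. Funct. Anal.} 6 (1970),
282--291.

\bibitem{Rei} S.~Reich, Strong convergence theorems for resolvents of accretive
operators in Banach spaces, \emph{J. Math. Anal. Appl.} 75 (1980), 287--292.

\bibitem{ST} N.~Shioji and W.~Takahashi, Strong convergence of approximated
sequences for nonexpansive mappings in Banach spaces,
\emph{Proc. Amer. Math. Soc.} 125 (1997), 3641--3645.

\bibitem{Suz} T.~Suzuki, Reich's problem concerning Halpern's convergence,
\emph{Arch. Math.} 92 (2009), 602--613.

\bibitem{Wit} R.~Wittmann, Approximation of fixed points of nonexpansive mappings,
\emph{Arch. Math.} 58 (1992), 486--491.

\bibitem{Xu} H.-K.~Xu, Iterative algorithms for nonlinear operators,
\emph{J. London Math. Soc.} 66 (2002), 240--256.

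\bibitem{Zil} B.~Ziliotto, Tauberian theorems for general iterations of operators:
applications to zero-sum stochastic games, arXiv:1609.02175 (2016).

\end{thebibliography}
\end{document}
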